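# Path idempotents for Soergel bimodules: a classification, and Libedinsky's bases for all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For extra-large Coxeter groups, Libedinsky constructed Soergel bimodules $E_w$ and $D_w$ by composing braid morphisms and dihedral projectors along paths of reduced words. He proved that the result does not depend on the path and gives bases of the Hecke algebra. For each of the two constructions, we determine exactly which Coxeter groups have path-independent morphisms. The answer is a list of forbidden parabolic subgroups of rank three. We also extend both bases to all Coxeter groups, and prove a product formula for them in a range containing the extra-large groups.

## 1. Introduction

### 1.1 Setting

Let $(W,S)$ be a Coxeter system of finite rank with Coxeter matrix $(m_{st})$. Distinct generators *commute* if $m_{st}=2$ and are *adjacent* otherwise. The *type* of a triple of distinct generators is the increasing list of its three labels $m_{st}$. If $m_{st}<\infty$, then $w_{st}$ is the longest element of $\langle s,t\rangle$.

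As in [L2], $V$ is a reflection faithful representation over an infinite field $\Bbbk$ of characteristic $\ne2$, and $R=\Bbbk[V]$. Put $B_s=R\otimes_{R^s}R(1)$. For a word $\underline w=s_1\cdots s_\ell$, put $BS(\underline w)=B_{s_1}\cdots B_{s_\ell}$ and $\mathbf 1=1\otimes\dots\otimes1$. We write $B_w$ for the indecomposable Soergel bimodules and $\operatorname{ch}$ for the character in the Hecke algebra, with $\operatorname{ch}B_s=b_s=H_s+v$.

The symbol $\le$ denotes the **right weak order**. We identify reduced words of $w$ with maximal chains in $[1,w]$, whose edges are labelled by $S$.

Consider a saturated chain $z_0<\dots<z_n$ in $[1,w]$, with $n\ge3$, whose labels alternate between $s$ and $t$, and which cannot be prolonged to a longer such chain in $[1,w]$. It has *type* $\{s,t\}$ and *length* $n$. It is *full* if $n=m_{st}$. In that case the other alternating chain from $z_0$ to $z_n$ is its *opposite*. We call the chain

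- an *$E$-strip* if it is full;
- a *$D$-strip* if it is full or $n\ge4$.

Fix $X\in\{E,D\}$; "strip" means $X$-strip. The graph $\Gamma^X(w)$ has the reduced words of $w$ as nodes and the braid moves, including commutations, as edges. It also has a loop at $\underline w$ for each non-full strip contained in $\underline w$. Thus $\Gamma^E(w)$ is the usual reduced expression graph.

An edge acts on Bott–Samelson bimodules by the degree zero braid morphism that fixes $\mathbf 1$. A loop acts by the dihedral (Jones–Wenzl) projector along its strip, called $f^2_{st}(n)$ in [L2]. We call edges and loops *moves*. A path $p$ gives a morphism $f_p$, and $\bar p$ denotes the reversed path.

A path is *complete* if it visits every word and traverses every loop. We say that $W$ is **$X$-path-independent** if, for every $w$, any two complete paths in $\Gamma^X(w)$ with the same endpoints give the same morphism.

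### 1.2 Previous results

Libedinsky [L2] proved path-independence for both constructions when $W$ is extra-large, that is, when all $m_{st}\ge4$. A complete closed path then gives an idempotent. Up to shift, its image is his bimodule $E_w$ or $D_w$. These contain $B_w$, and their characters form positive bases of the Hecke algebra.

Elias [E1] showed that certain paths for the longest element of $S_n$ give the projector onto $B_{w_0}$. Libedinsky's forking path conjecture [L3, §6.3] asserted that $S_n$ is $E$-path-independent; he noted that this does not hold for all Coxeter groups. Jiménez [J] disproved the conjecture with the element $s_1s_2s_3s_2s_1$, and verified it for the other elements of $S_4$. I know of no earlier classification, and of no earlier construction of the two bases for general $W$.

In a related direction, Elias and Williamson [EW1] proved Soergel's conjecture over $\mathbb R$. Projectors onto $B_w$ are known for dihedral groups [E2], universal groups [EL] and $\tilde A_2$ [LP], and recursively in general (see [ERT]). These results do not decide path-independence.

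### 1.3 New results

**Theorem A.**

1. $W$ is $E$-path-independent if and only if it has no triple of type
$$(2,3,m)\ \text{ or }\ (3,3,m)\quad(3\le m<\infty),\qquad\text{or}\qquad(2,4,4).$$
2. $W$ is $D$-path-independent if and only if, in addition, it has no triple of type
$$(2,3,\infty)\qquad\text{or}\qquad(2,m,n)\quad(4\le m\le n<\infty).$$

Call $W$ *$X$-admissible* if it satisfies the corresponding condition on triples. For example, every group with no label equal to $3$ or $4$ is $E$-admissible. A group with all $m_{st}\ge3$ is admissible in either sense exactly when it has no triple $(3,3,m)$ with $m<\infty$. An irreducible finite or affine group is admissible exactly when its rank is at most two.

The positive half of Theorem A follows from a statement about arbitrary paths. In §2 we view $BS(\underline w)$ as a ring of functions on galleries, and attach to each path $p$ a set $\Sigma(p)$ of vertices of the Coxeter complex.

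**Theorem B.** Let $W$ be $X$-admissible. For every path $p$ in $\Gamma^X(w)$, the morphism $f_p$ depends only on $\Sigma(p)$ and the endpoints of $p$. If $p$ is closed, then $f_p$ is idempotent. Its image is the subring of functions that depend only on the positions of the vertices in $\Sigma(p)$.

Allowing linear combinations of paths removes every restriction on $W$.

**Theorem C.** For every Coxeter system, the graphs $\Gamma^X(w)$ determine Soergel bimodules $X_w$, defined in §6 and independent of all choices up to isomorphism. If $W$ is $X$-admissible, $X_w$ is the image of any complete closed path. Each of
$$B_w,\quad D_w,\quad E_w,\quad BS(\underline w)$$
is a direct summand of the next. The sets $\{\operatorname{ch}D_w\}$ and $\{\operatorname{ch}E_w\}$ are bases of the Hecke algebra, with coefficients in $\mathbb N[v^{\pm1}]$ in the standard basis.

For $x$ in a dihedral parabolic subgroup, let $b_x=\operatorname{ch}B_x=\sum_y v^{\ell(x)-\ell(y)}H_y$, summed over the Bruhat interval below $x$.

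**Theorem D.** Suppose that all $m_{st}\ge3$ and that there is no triple $(3,3,m)$ with $m<\infty$. Let $w\neq1$.

1. If no strip ends at $w$, then $w$ has a unique right descent $s$, and $\operatorname{ch}X_w=(\operatorname{ch}X_{ws})\,b_s$.
2. Otherwise let $z_0<\dots<z_n=w$ be a strip. If it is full, choose it so that no strip ends at the second element of its opposite; this is always possible. Then
$$\operatorname{ch}X_w=\frac{(\operatorname{ch}X_{z_1})\;b_{z_0^{-1}w}}{v+v^{-1}}.$$

In particular, every element of Libedinsky's two bases is an explicit product of dihedral Kazhdan–Lusztig elements, divided by a power of $v+v^{-1}$.

## 2. Moves as averaging operators

### 2.1 Localization

Let $K$ be the fraction field of $R$, and let $\alpha_s$ be an equation of the hyperplane fixed by $s$. A *gallery* of $\underline w=s_1\cdots s_\ell$ is a sequence $g=(g_0=1,g_1,\dots,g_\ell)$ with $g_i\in\{g_{i-1},g_{i-1}s_i\}$. The standard localization map
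$$a_0\otimes\dots\otimes a_\ell\longmapsto\Big(g\mapsto\prod_i g_i(a_i)\Big)$$
embeds $BS(\underline w)$ in the ring of $K$-valued functions on galleries, and identifies that ring with $K\otimes_RBS(\underline w)$. We extend morphisms $K$-linearly. They preserve the decomposition according to the endpoint $g_\ell$.

Put
$$\mu(g)=\prod_{i=1}^\ell g_i(\alpha_{s_i})^{-1},\qquad\langle\varphi,\psi\rangle=\sum_g\mu(g)\varphi(g)\psi(g).$$
With $\partial_sa=(a-sa)/\alpha_s$, we have
$$\langle a_0\otimes\dots\otimes a_\ell,\mathbf 1\rangle=a_0\,\partial_{s_1}(a_1\partial_{s_2}(\cdots\partial_{s_\ell}a_\ell)).$$
So this is the usual intersection form. It identifies the graded bimodule $BS(\underline w)$ with its dual [EW1, §3].

We use the following known facts.

- For a reduced word $\underline w$, the bimodule $B_w$ is the unique indecomposable summand of $BS(\underline w)$ with a nonzero component at the endpoint $w$. It is self-dual. Characters of Soergel bimodules have coefficients in $\mathbb N[v^{\pm1}]$ [S].
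- If $\underline x$ is an alternating reduced word, then $B_x$ is the summand $R\mathbf 1R$ of $BS(\underline x)$ [S, §4]. The space of degree zero maps $BS(\underline x)\to B_x$ is one-dimensional [L2, §5].
- The space of degree zero maps between the Bott–Samelson bimodules of the two reduced words of $w_{st}$ is one-dimensional [L1, Prop. 4.3].

Let $\pi:BS(\underline x)\to B_x$ be the degree zero map fixing $\mathbf 1$. The dihedral projector and the braid morphism are both $\pi$ followed by an inclusion of $B_x$. For braid morphisms, the next formula is a form of the localization formula of [EW2].

**Lemma 1.** Let $T$ be a move acting on the letters $i+1,\dots,i+n$. Say that a source gallery $g$ and a target gallery $g'$ are *linked* if $g_j=g'_j$ for all $j\le i$ and all $j\ge i+n$. Then
$$(T\varphi)(g')=\frac{\sum_g\mu(g)\varphi(g)}{\sum_g\mu(g)},\tag{1}$$
where both sums run over the galleries linked to $g'$. The denominator is nonzero. The adjoint of $T$ is a nonzero scalar multiple of the reverse move.

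*Proof.* First suppose that $T$ acts on a whole word $\underline x$. The form gives a degree zero surjection from $BS(\underline x)$ to the dual of $B_x$, with kernel $B_x^\perp$. By self-duality and uniqueness of $\pi$, we get $\ker\pi=B_x^\perp$. So $\pi$ is an orthogonal projection.

Since $V$ is faithful, $K\otimes_R B_x$ consists of all functions of the endpoint. The indicators of the endpoints form an orthogonal basis of this nondegenerate subspace. This gives (1) and the nonvanishing of the denominator.

Tensoring with identity maps twists the coefficients by $g_i$, and the remaining factors of $\mu$ cancel in (1). Finally, projectors are self-adjoint by the above, and the assertion for braid morphisms follows from the third fact. ∎

Thus $f_p^*\in\Bbbk^\times f_{\bar p}$. Since all path morphisms fix $\mathbf 1$,
$$f_p=f_q\ \Longrightarrow\ f_{\bar p}=f_{\bar q}.\tag{2}$$

### 2.2 Vertices

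A *vertex of type $r$* is a coset $zW_{S\setminus r}$. Let $\mathcal V(\underline w)$ be the set of vertices containing one of the elements $w_i=s_1\cdots s_i$. These correspond to the chamber weights of [BZ].

The *position* of $\gamma=w_iW_{S\setminus r}$ in a gallery $g$ is $g(\gamma)=g_iW_{S\setminus r}$. This does not depend on the choice of $i$. For $\Sigma\subseteq\mathcal V(\underline w)$, let $F(\Sigma)$ be the $K$-algebra of functions depending only on $(g(\gamma))_{\gamma\in\Sigma}$. Every function lies in $F(\mathcal V(\underline w))$.

Let $Q=(z_0,\dots,z_n)$ be a strip of type $\{s,t\}$, with labels $t_1,\dots,t_n$. Let $\gamma_i$ be the vertex containing $z_{i-1}$ and $z_i$ whose type is the element of $\{s,t\}$ other than $t_i$. Define
$$\operatorname{Int}Q=\{\gamma_2,\dots,\gamma_{n-1}\},$$
$$\partial Q=\{\gamma_1,\gamma_n\}\cup\{z_0W_{S\setminus r}: r\notin\{s,t\},\ r\text{ adjacent to }s\text{ or }t\}.$$

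The *wall* of an edge $x<xs$ is the reflection $xsx^{-1}$. Let $\operatorname{Inv}(x)$ be the set of walls crossed by a reduced word of $x$. Then $x\le y$ if and only if $\operatorname{Inv}(x)\subseteq\operatorname{Inv}(y)$.

**Lemma 2.** A reduced word of $w$ that has a vertex in $\operatorname{Int}Q$ crosses the first wall of $Q$ before the last wall of $Q$.

*Proof.* Suppose that the word passes through $x\in\gamma_i$, where $1<i<n$, and let $r$ be the type of $\gamma_i$. The sets $\operatorname{Inv}(x)$ and $\operatorname{Inv}(z_i)$ differ only by reflections in $z_iW_{S\setminus r}z_i^{-1}$. The only wall of $Q$ in this subgroup is the $i$-th. So $\operatorname{Inv}(x)$ contains the first wall and not the last. ∎

Opposite strips cross the same walls in reverse order. Hence a braid move along $Q$ removes exactly $\operatorname{Int}Q$ from $\mathcal V$, and adds the interior of the opposite strip. A commutation does not change $\mathcal V$.

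**Definition.** $\Sigma(p)$ is the set of vertices that belong to every word visited by $p$ and are not interior to the strip of any loop used by $p$.

Appending a move along $Q$ replaces $\Sigma(p)$ by $\Sigma(p)\setminus\operatorname{Int}Q$. Also $\Sigma(\bar p)=\Sigma(p)$. All complete paths give the same set, which we denote by $\Sigma_w$. It consists of the vertices of any one word that are interior to no strip.

**Lemma 3.** Let $T$ be a move starting at $\underline w$, and let $\Sigma\subseteq\mathcal V(\underline w)$.

(a) Suppose that $T$ is a commutation, or a move along a strip $Q$ with $\Sigma\cap\operatorname{Int}Q=\emptyset$. Then $T$ and its reverse send each function of the positions of $\Sigma$ to the same function of those positions.

(b) If $T$ is a move along $Q$ and $\partial Q\subseteq\Sigma$, then $T(F(\Sigma))\subseteq F(\Sigma\setminus\operatorname{Int}Q)$.

*Proof.* A non-interior vertex has the same position in linked galleries. With (1), this proves (a).

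For (b), write $h_0,\dots,h_n$ for the part of a gallery along $Q$. After cancelling common factors, (1) is an average over sequences $(h_1,\dots,h_{n-1})$ with
$$h_1\in h_0\langle t_1\rangle,\qquad h_i\in h_{i-1}\langle t_i\rangle,\qquad h_{n-1}\in h_n\langle t_n\rangle,$$
with weights $\prod_{i=1}^{n-1}h_i(\alpha_{t_i})^{-1}$.

Let $J$ be the set of generators commuting with both $s$ and $t$. The positions of $\partial Q$ determine the cosets $h_0(\langle t_1\rangle\times W_J)$ and $h_n(\langle t_n\rangle\times W_J)$. Take two target galleries with the same positions of $\partial Q$. Their cosets $h_0\langle t_1\rangle$ differ by right multiplication by some $j\in W_J$. Their cosets $h_n\langle t_n\rangle$ differ by the same $j$, because $h_0^{-1}h_n\in\langle s,t\rangle$ for both galleries.

Right multiplication by $j$ is therefore a bijection between the two sets of sequences. It preserves the weights, since $j$ fixes $\alpha_s$ and $\alpha_t$. It also preserves the positions of $\operatorname{Int}Q$. So for $\varphi\in F(\Sigma)$, the average depends only on the positions of $\Sigma\setminus\operatorname{Int}Q$. ∎

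## 3. Strips in admissible groups

We use three standard properties of the weak order.

- If $y\ge s$ and $y\ge t$ with $s\neq t$, then $m_{st}<\infty$ and $y\ge w_{st}$.
- Left multiplication by $x^{-1}$ identifies $[x,y]$ with $[1,x^{-1}y]$.
- A parabolic coset that meets $[1,w]$ meets it in an interval, which starts at the minimal element of the coset.

Write $(st\cdots)_k$ for the alternating product of $k$ letters.

**Lemma 4.** Suppose that $W$ has no triple $(2,3,m)$ with $3\le m<\infty$. Let $s,t$ be adjacent, let $y\in W$, and let $h$ be a reduced word not containing $s$, with $h\le y$.

(a) If $y\ge st$ and $y\ge u$ for a generator $u\notin\{s,t\}$, then $m_{su}=2$.

(b) If $u\ne s$ is adjacent to $t$, we cannot have both $y\ge st$ and $y\ge ut$.

(c) If $y\ge s$, then at most one letter of $h$, counted with multiplicity, is adjacent to $s$. If $u$ is such a letter, then $m_{su}<\infty$ and all later letters of $h$ commute with $u$.

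(d) If $y\ge st$ and $y\not\ge t$, then every letter of $h$ commutes with $s$. At most one letter $u$ of $h$ is adjacent to $t$, and it satisfies $m_{tu}<\infty$. There is no such letter if $y\ge sts$.

*Proof.* (a) Use induction on $\ell(y)$, and suppose that $m_{su}\ge3$. Then $m_{su}<\infty$, and $sy$ lies above both $t$ and $(us\cdots)_{m_{su}-1}$. By induction, $m_{tu}=2$. Hence $usy$ lies above both $t$ and $(su\cdots)_{m_{su}-2}$. So $m_{st}<\infty$, and the hypothesis on $W$ gives $m_{su}\ge4$. Now $usy\ge su$ and $usy\ge t$, so induction gives $m_{st}=2$. This is a contradiction.

(b) Take a shortest such $y$. By (a), $m_{su}=2$. Then $sy\ge t,u$ and $uy\ge t,s$. So $m_{tu}$ and $m_{st}$ are finite, and hence both are at least $4$. It follows that $usy\ge tut$ and $usy\ge tst$. Thus $tusy$ is a shorter example.

(c) An initial letter of $h$ that commutes with $s$ can be removed from both $h$ and $y$. So assume that $h$ begins with a letter $u$ adjacent to $s$. Then $m=m_{su}<\infty$ and $uy\ge(su\cdots)_{m-1}$.

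Let $r$ be the next letter, if there is one. By (a), $r$ commutes with $s$. So $suy$ lies above both $r$ and $(us\cdots)_{m-2}$, and $m_{ru}<\infty$. In fact $m_{ru}=2$: use the hypothesis on $W$ if $m=3$, and (a) if $m\ge4$. Move $r$ to the front, remove it, and use induction.

(d) The first letter $r$ of $h$ is not $t$, so it commutes with $s$ by (a). From $sy\ge r,t$ we get $sy\ge rt$, and hence $ry\ge st$.

Also $ry\not\ge t$. Otherwise $y\ge rt$, which gives $y\ge t$ if $m_{rt}=2$ and contradicts (b) if $m_{rt}\geq 3$. Induction now proves the first assertion.

It follows that $sy\ge h$ and that $h$ does not contain $t$. Apply (c) to $sy\ge t$ for the second assertion. For the third, apply the first assertion to $sy\ge ts$. ∎

For the rest of this section, $W$ is $X$-admissible. Then Lemma 4 applies. Since strips of length $3$ are full, the lists in Theorem A also give the following.

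**(H1)** If $m_{rs}=m_{st}=3$ and $r\ne t$, then $m_{rt}=\infty$.

**(H2)** Suppose that $m_{st}=2$ and that there are strips of types $\{s,r\}$ and $\{r,t\}$. Then both have length at least $4$. If $m_{sr}$ and $m_{rt}$ are finite, they do not both have length $4$.

**Proposition 5.** Let $P,Q$ be strips in $[1,w]$ with $\operatorname{Int}P\cap\partial Q\ne\emptyset$. Then no reduced word of $w$ containing $P$ has a vertex in $\operatorname{Int}Q$.

*Proof.* Let $\delta\in\operatorname{Int}P\cap\partial Q$ have type $r$, and write $\delta\cap[1,w]=[a,b]$. Let $P$ have type $\{r,t\}$ and length $k$. It has one edge $x<x'=xt$ inside $\delta$, preceded by $k^-\ge1$ edges and followed by $k^+\ge1$ edges.

Apply Lemma 4(c) to $x'^{-1}w$ and to $x^{-1}$. We obtain a reduced word
$$a^{-1}b=u\,c\,t\,c'\,u',\qquad x=auc.\tag{3}$$
Here $c,c'$ are words in generators commuting with $r$. Each of $u,u'$ is either absent, or is a generator adjacent to $r$ whose label with $r$ is finite. Lemma 4(d) adds:

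$(\ast)$ If $k^+\ge2$, then $u'$ is absent. If moreover $c'$ contains a letter $s$ adjacent to $t$, then $k^+=2$ and $m_{st}<\infty$. The same holds for $k^-,u,c$.

Call a letter *special* if it is adjacent to $r$. The special letters of (3) are $u,t,u'$. For each special letter $s$ there is a strip of type $\{r,s\}$. For $t$ it is $P$. For $u'$ it is a full strip starting at $x'c'$, and for $u$ it is a full strip ending at $au$.

Call a braid move on a reduced word of $a^{-1}b$ *harmless* if it is a commutation or involves no special letter. We can follow each special occurrence through harmless moves, and:

$(\dagger)$ The set of generators adjacent to that occurrence and appearing before it does not change. The same holds for those appearing after it.

**Step 1: no strip contained in $\delta$ has a special letter.**

Suppose otherwise. By Matsumoto's theorem, choose a shortest sequence of braid moves from (3) to a word containing such a strip $Z$. All moves in this sequence are harmless. Let $Z$ have type $\{s,s'\}$, with $s$ special.

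Suppose that $s'$ is also special. Then $Z$ consists of all three occurrences $u,t,u'$. By $(\ast)$, $k=3$. Thus $m_{ss'}=m_{rt}=3$ and $t\in\{s,s'\}$, while $m_{rs}$ and $m_{rs'}$ are finite. This contradicts (H1).

So $m_{rs'}=2$. By (H2), $Z$ has length at least $4$, and therefore contains $ss's$. One of these two occurrences of $s$ is $u$ or $u'$, so $m_{rs}<\infty$.

If $s\ne t$, then $u=u'=s$, so $k=3$. The occurrence $t$ has moved past $u$ or $u'$, so $m_{st}=2$. This contradicts (H2).

If $s=t$, then (H2) gives $k\ge4$, so exactly one of $u,u'$ is present. By symmetry assume that it is $u'=t$. Then $k^+=1$ and $k^-\ge2$. By $(\dagger)$, no $s'$ follows $u'$, so $Z=s'ts't$. By $(\dagger)$ again, $s'$ occurs in $c$. Now $(\ast)$ gives $k=4$ and $m_{ts'}<\infty$. The strips $P$ and $Z$ contradict (H2).

This proves Step 1. In particular, all braid moves on reduced words of $a^{-1}b$ are harmless.

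**Step 2: locating $Q$.**

By Step 1, $\delta$ is one of the two end vertices $\gamma_1,\gamma_n$ of $Q=(z_0,\dots,z_n)$. Reversing all words if necessary, assume that $\delta=\gamma_1$. Then $Q$ has labels $s,r,s,\dots$ for some $s$, and $z_0,z_1\in\delta$.

Put $j=z_1^{-1}b$ and apply Lemma 4(d) to $z_1^{-1}w$. All letters of $j$ commute with $r$. They also commute with $s$. For $n\ge4$ this is part of the lemma. For $n=3$, an exception would give a triple $(2,3,m)$ with $3\le m<\infty$.

Hence $(z_0j,\dots,z_nj)$ is a chain in $[1,w]$ with the same labels and walls as $Q$. Put $z=z_0j$, so that $zs=b$. Since $z_0$ is minimal in its $\langle r,s\rangle$-coset, $z_0r>z_0$. The letters of $j$ commute with $r$, so also $zr>z$.

The special letter $s$ ends a reduced word of $a^{-1}b$. By $(\dagger)$, all letters after the last $s$ in (3) commute with $s$. There are three possibilities for that occurrence.

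*It is $t$.* If $u'$ is absent, then $z=xc'$ and $zr=xrc'<z$, a contradiction. If $u'$ is present, then $m_{tu'}=2$. By (H2), $n\ge4$ and $m_{ru'}\ge4$. So $b^{-1}w$ lies above both $rtr$ and $ru'r$. This contradicts Lemma 4(b) for $rb^{-1}w$.

*It is $u$.* Then $m_{st}=2$ and $m_{rs}<\infty$. By (H2), $k,n\ge4$. By $(\ast)$, $k^-=1$ and $u'$ is absent. Thus $b=x'c'$, where the letters of $c'$ commute with $r$ and $s$. So $y=rx'^{-1}w$ satisfies
$$y\ge(sr\cdots)_{n-2},\qquad y\ge(tr\cdots)_{k-3},\qquad y\not\ge r.$$
Lemma 4(b) gives $k=4$. Lemma 4(d), for the pair $(s,r)$ and the word $h=t$, gives $n=4$ and $m_{rt}<\infty$. This contradicts (H2).

*It is $u'$.* This is the only remaining case, and here $z=x'c'$. The reflection
$$\rho=z_0rz_0^{-1}=zrz^{-1}=x'rx'^{-1}$$
is the wall of the edge $x'<x'r$ of $P$. So $\rho\in\operatorname{Inv}(w)$, and $z_0r\le w$. Therefore $Q$ is full and $\rho$ is its last wall.

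The first wall of $Q$ is the wall of $z<b$. It does not lie in $\operatorname{Inv}(x')$, because $x'\le z$. So a word containing $P$ crosses the last wall of $Q$ before the first. Lemma 2 finishes the proof. ∎

## 4. Proof of Theorem B

We first show, by induction on the length of $p$, that
$$\operatorname{im}f_p\subseteq F(\Sigma(p)).\tag{4}$$
This is clear for the empty path. Suppose that it holds for $p$, and append a move. Lemma 3(a) handles a commutation, and a move along a strip whose interior misses $\Sigma(p)$.

So consider a move along $Q$, with some $\gamma\in\Sigma(p)\cap\operatorname{Int}Q$. We claim that $\partial Q\subseteq\Sigma(p)$.

Suppose that $\delta\in\partial Q\setminus\Sigma(p)$. This vertex belongs to the last word of $p$. Either it is interior to the strip of a loop used by $p$, or it was added by some braid move of $p$. In both cases $\delta\in\operatorname{Int}P$, for a strip $P$ contained in a word visited by $p$. That word also has the vertex $\gamma$, contradicting Proposition 5.

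The claim follows, and Lemma 3(b) completes the proof of (4).

By Lemma 3(a), a closed path $p$ acts as the identity on $F(\Sigma(p))$. With (4), this shows that $f_p$ is idempotent, with image $BS(\underline w)\cap F(\Sigma(p))$.

Now let $p,q$ have the same endpoints and satisfy $\Sigma(p)=\Sigma(q)$. By (4) and Lemma 3(a),
$$f_qf_{\bar q}f_p=f_p,\qquad f_{\bar p}f_qf_{\bar q}=f_{\bar q}.$$
Applying (2) to the second identity gives $f_qf_{\bar q}f_p=f_q$. Hence $f_p=f_q$. ∎

Every complete path has $\Sigma(p)=\Sigma_w$, so this also proves both "if" statements of Theorem A.

## 5. Every forbidden triple gives a counterexample

Let $\approx$ be the equivalence relation generated by linking, on the galleries of all reduced words of $w$. The constant galleries of these words are all equivalent. Write $1_g$ for the indicator function of $g$.

**Lemma 6.** Suppose that $W$ is $X$-path-independent. Let $p$ be a complete path, and let $g$ be a gallery of its first word. Then $f_p(1_g)$ is a nonzero constant on the galleries of the last word that are equivalent to $g$.

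*Proof.* For each word $\underline z$, put $\varphi_{\underline z}=f_q(1_g)$, where $q$ is any complete path from the first word of $p$ to $\underline z$. This is well defined, and every move carries these functions to one another.

Applying (1) to a move and its reverse shows that the functions take equal values on linked galleries. They are therefore constant on equivalence classes. By (1) they vanish outside the class of $g$. Finally,
$$\langle f_p(1_g),\mathbf 1\rangle=\langle1_g,f_p^*\mathbf 1\rangle\in\Bbbk^\times\mu(g),$$
so $f_p(1_g)\ne0$. ∎

A commutation links galleries bijectively, so a sequence of commutations followed by its reverse acts as the identity. We insert such detours without mention. It is then enough for a path to meet every commutation class and use every loop.

### 5.1 Three families

Consider the following elements.

| | Labels | $w$ | $t$-excursion | $s$-excursion |
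|---|---|---|---|---|
| I | $m_{su}=m_{tu}=3$, $\ 2\le m_{st}<\infty$ | $w_{st}\cdot u\cdot w_{st}$ | $(t\cdot u\cdot t)$ | $(s\cdot u\cdot s)$ |
| II | $m_{su}=2$, $\ 4\le m_{st},m_{tu}<\infty$ | $w_{st}\cdot uts\cdot w_{tu}$ | $t\cdot uts\cdot u\to(tutu)s$ | $s\cdot uts\cdot t\to u(stst)$ |
| III | $m_{su}=2$, $\ m_{st}=3$, $\ m_{tu}=\infty$ | $w_{st}\cdot utu\cdot w_{st}$ | $(t\cdot utu\cdot t)$ | $s\cdot utu\cdot s\to u(sts)u$ |

For $X=D$ we use all three families. For $X=E$ we use family I, and family II with $m_{st}=m_{tu}=4$.

Choosing reduced words for the two outer factors gives four *basic words*. They are joined by *outer moves*, the braid moves on those factors.

An *excursion* starts at the basic word containing the displayed factor and performs the displayed commutations. It then applies the projector along the strip in parentheses, either as a loop or as a braid move followed by its reverse. Finally it undoes the commutations.

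When the strips in parentheses are full, the braid moves produce the following words:

- I: $\ \cdots s\,(utu)\,s\cdots$ and $\cdots t\,(usu)\,t\cdots$.
- II: $\ \cdots s\,(utut)\,s\,tut$ if $m_{tu}=4$, and $tst\,u\,(tsts)\,u\cdots$ if $m_{st}=4$.
- III: $\ stu\,(tst)\,uts$.

In their commutation classes, the only braid move other than a commutation is the reverse move. So these words and the basic words, together with their commutation classes, form a set closed under braid moves. No word in this set has two equal consecutive letters. By Tits's solution of the word problem, it is the set of all reduced words of $w$.

Every alternating factor of length at least $4$ in these words lies in an outer strip or a displayed strip. So there are no further loops. The following path $p$ is therefore complete: perform the $t$-excursion, visit all basic words by outer moves, and finish with the $s$-excursion.

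Put $m=m_{st}$. The *marker* of a gallery of a basic word is $g_m\in\langle s,t\rangle$. Outer moves preserve it. An excursion leaves $g_{m-1}$ unchanged. So the $t$-excursion multiplies the marker on the right by an element of $\langle t\rangle$, and the $s$-excursion by an element of $\langle s\rangle$.

**Suppose that $m\ge3$.** Then $t\notin s\langle t\rangle\langle s\rangle$. Hence $f_p(1_g)(g')=0$ whenever $g$ has marker $s$ and $g'$ has marker $t$.

In the basic word of the $s$-excursion, take the gallery that changes exactly at the $m$-th letter and at the next occurrence of $s$. Its marker is $s$. Both letters belong to the strip of the excursion, so this gallery is equivalent to a constant one. The same construction for $t$ gives a gallery with marker $t$ that is equivalent to a constant one.

Transport these two galleries by outer moves to the first and last words of $p$, respectively. We obtain $g\approx g'$ with $f_p(1_g)(g')=0$. By Lemma 6, $W$ is not path-independent.

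**Suppose that $m=2$.** This is Jiménez's element [J], in type $(2,3,3)$. A gallery of a basic word ending at $1$ is determined by its marker $x$. Its weight is
$$\mu_x=\frac{(-1)^{\ell(x)}}{\alpha_s^2\,\alpha_t^2\,x(\alpha_u)}.$$
Let $g$ be the constant gallery. The $t$-excursion sends $1_g$ to a nonzero multiple of the indicator of the markers $\{1,t\}$. So the values of $f_p(1_g)$ at the equivalent galleries with markers $1$ and $t$ are that multiple of
$$\frac{\mu_1}{\mu_1+\mu_s}\qquad\text{and}\qquad\frac{\mu_t}{\mu_t+\mu_{st}}.$$
Equality would give $\alpha_u\cdot st(\alpha_u)=s(\alpha_u)\cdot t(\alpha_u)$. This is impossible by unique factorization, because $u$, $sus$ and $tut$ have distinct reflecting hyperplanes. Lemma 6 again applies.

### 5.2 The triples $(2,3,m)$ with $4\le m<\infty$

Let $m_{su}=2$, $m_{st}=3$ and $m_{tu}=m$. Let $A=\cdots tut$ and $B=tut\cdots$ be alternating words of length $m-1$. Consider the path
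$$\underline x=(\cdots ut)_m\,s\,B\ \longrightarrow\ AusB\ \longrightarrow\ AsuB\ \longrightarrow\ A\,s\,(tu\cdots)_m=\underline y.$$
In each of $\underline x$ and $\underline y$ we can also replace $tst$ by $sts$. This gives a word $\cdots tu\,(sts)\,ut\cdots$. Since $m\ge4$, commutations in this word create no new braid move. As before, we have found all reduced words of an element $w$, up to commutation. There are no loops, because all alternating factors of length at least $4$ lie in the full strips at the two ends.

Let $p$ be the displayed path, with the round trip $tst\to sts\to tst$ added at each end. It is complete.

A gallery of one of the four displayed words that ends at $1$ does not change at the unique letter $s$. Call its value there the marker. Along $p$, the marker is multiplied on the right by elements of $\langle t\rangle$, $\langle u\rangle$ and $\langle t\rangle$, in that order. Since $m\ge4$,
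$$tu\notin u\langle t\rangle\langle u\rangle\langle t\rangle=\{1,u,t,ut,utu,utut\}.$$
So $f_p(1_g)(g')=0$ whenever $g$ has marker $u$ and $g'$ has marker $tu$. We now find such galleries with $g\approx g'$.

In $AusB$, take the gallery that changes exactly at the displayed $u$ and at the next $u$. It is linked to a gallery $g$ of $\underline x$ with marker $u$. After the commutation it changes only inside the strip $uB$, so it is equivalent to a constant gallery.

In $AsuB$, take the gallery that changes exactly at four letters: the third-last and second-last letters of $A$, the displayed $u$, and the first letter of $B$. It is linked to a gallery $g'$ of $\underline y$ with marker $tu$. After the commutation its marker is $t$. It is then linked to the gallery of $\underline x$ that changes exactly at the two letters $t$ next to $s$. The move along $tst$ links this to a constant gallery.

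Thus $g\approx g'$, and Lemma 6 shows that $W$ is not path-independent. All forbidden triples have now been treated, so Theorem A is proved. ∎

## 6. Proof of Theorem C

Let $W$ be arbitrary. Let $\mathcal A^X(\underline w)$ be the $\Bbbk$-span of the morphisms of closed paths at $\underline w$. It is a finite-dimensional unital algebra, since it consists of degree zero endomorphisms of $BS(\underline w)$. It has a character $\chi$, defined by $f(\mathbf 1)=\chi(f)\mathbf 1$.

**Definition.** Choose a primitive idempotent $\varepsilon\in\mathcal A^X(\underline w)$ with $\chi(\varepsilon)=1$, and put $X_w=\varepsilon\,BS(\underline w)$.

Such an idempotent exists: decompose the identity into primitive orthogonal idempotents and apply $\chi$.

*Independence of choices.* Let $\mathcal A$ be the span of all path morphisms, acting on $\bigoplus_{\underline w}BS(\underline w)$. The graph is connected, so the elements $\mathbf 1$ of the summands span a simple $\mathcal A$-module $L$. Any choice of $\varepsilon$, at any word, is primitive in $\mathcal A$ and satisfies $\varepsilon L\ne0$. So $\mathcal A\varepsilon$ is a projective cover of $L$.

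For two choices $\varepsilon,\varepsilon'$ we therefore have $\mathcal A\varepsilon\cong\mathcal A\varepsilon'$. This gives $a\in\varepsilon\mathcal A\varepsilon'$ and $b\in\varepsilon'\mathcal A\varepsilon$ with $ab=\varepsilon$ and $ba=\varepsilon'$. They are inverse isomorphisms between the two images.

*The admissible case.* Let $e$ be the morphism of a complete closed path. Then $ef_q=e$ for every closed path $q$ at $\underline w$. So $e\mathcal A^X(\underline w)e=\Bbbk e$, and we may take $\varepsilon=e$. In particular we recover Libedinsky's bimodules for extra-large groups.

*Summands.* There is exactly one gallery ending at $w$. Path morphisms fix $\mathbf 1$ and preserve endpoints, so $\varepsilon$ fixes the indicator of this gallery. Hence $B_w$ is a summand of $X_w$.

Also $\mathcal A^E(\underline w)\subseteq\mathcal A^D(\underline w)$. Decompose the idempotent defining $E_w$ into primitive orthogonal idempotents of the larger algebra. One of them has $\chi=1$, so $D_w$ is a summand of $E_w$.

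*Bases.* The coefficients of $\operatorname{ch}X_w$ lie between those of $\operatorname{ch}B_w$ and $\operatorname{ch}BS(\underline w)$. So $\operatorname{ch}X_w$ is $H_w$ plus an $\mathbb N[v^{\pm1}]$-combination of elements $H_x$ that are lower in the Bruhat order. Unitriangularity gives the basis property. ∎

## 7. Proof of Theorem D

The group is admissible in both senses. No two generators commute, so Lemma 4(a), applied to inverses, says:

**(L)** If a reduced word of $y$ ends in $ts$, then every right descent of $y$ lies in $\{s,t\}$.

**Part 1.** Two right descents would give a full strip ending at $w$. So $w$ has a unique right descent $s$, and $[1,w]=[1,ws]\cup\{w\}$. The two intervals have the same strips, since a strip of $[1,ws]$ that could be prolonged would give a strip ending at $w$. Hence $\Gamma^X(w)=\Gamma^X(ws)$ and $X_w\cong X_{ws}B_s$.

**Part 2.** Let $Q=(z_0,\dots,z_n=w)$ have type $\{s,t\}$, and put $C=z_0\langle s,t\rangle$. Since $w\in C$, an increasing chain in $[1,w]$ that enters $C$ stays in $C$. By (L), it can enter only at $z_0$, $z_0s$ or $z_0t$.

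*Choice of $Q$.* Suppose that strips end at both $z_0s$ and $z_0t$. If the first does not end with the label $s$, then $z_0s$ has two right descents, and we replace it by a full strip that does. Do the same for the second. Their labels then end in $sus$ and $tu't$, with $u,u'\notin\{s,t\}$.

Applying (L) to $z_0$ gives $u=u'$. Both $s$ and $t$ are descents of $z_0u$, so by (L) no reduced word of $z_0u$ ends in $us$ or $ut$. Both strips therefore have length $3$. This gives $m_{su}=m_{tu}=3$ and $m_{st}<\infty$, which is excluded.

So we may choose $Q$ and name its labels so that $z_1=z_0s$ and no strip ends at $z_0t$.

*The other strips.* No chain enters $C$ at $z_0t$, since two descents there would give a full strip ending at $z_0t$. Hence $[1,w]\setminus C\subseteq[1,z_1]$.

A strip not contained in $C$ has at most one edge in $C$. If it is also not contained in $[1,z_1]$, it must enter $C$ at $z_1$ and end at $z_2$, with labels ending in $tut$ for some $u\notin\{s,t\}$. Then $z_1$ has a word ending in $tu$ and has the descent $s$, contradicting (L).

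So every strip lies in $C$ or in $[1,z_1]$. It follows that the strips of $[1,z_1]$ cannot be prolonged in $[1,w]$, and that they are exactly the strips of $[1,w]$ not contained in $C$.

Choose a word $\underline w$ containing $Q$. Let $p$ apply the projector $\pi$ along $Q$, and then follow a complete closed path for $z_1$, with idempotent $e$. No vertex of $\Sigma(p)$ is interior to a strip, so $\Sigma(p)=\Sigma_w$. By Theorem B,
$$X_w=\operatorname{im}\big((e\otimes\mathrm{id})\circ(\mathrm{id}\otimes\pi)\big).$$

*Separating the two projectors.* As in [L2], we use linearity over $R^s$ at the shared letter. Write $BS(\underline w)=N\otimes_{R^s}N'(1)$, where $N$ and $N'$ are the Bott–Samelson bimodules of the parts before $z_0$ and after $z_1$. Ignoring shifts, $e$ acts on $N\otimes_{R^s}R$ and $\pi$ acts on $R\otimes_{R^s}N'$.

By Lemma 1 and Theorem B, $e^*$ is a scalar multiple of $e$. Both are nonzero idempotents, so $e^*=e$. Thus $e$ is the orthogonal projection onto $F(\Sigma_{z_1})$.

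The involution $\mathrm{id}\otimes s$ of $N\otimes_{R^s}R$ acts on functions by multiplying the endpoint of each gallery by $s$. It changes the sign of the form. It preserves $F(\Sigma_{z_1})$, because all vertices containing $z_1$ belong to $\Sigma_{z_1}$. So it commutes with $e$. Hence $e$ preserves the fixed space $N\otimes1$, and $e=e'\otimes\mathrm{id}$ for an idempotent $e'$ of the $(R,R^s)$-bimodule $N$.

Similarly, the involution $\sigma=s\otimes\mathrm{id}$ of $R\otimes_{R^s}N'$ preserves $R\mathbf 1R$ and satisfies $\langle\sigma\varphi,\sigma\psi\rangle=s\langle\varphi,\psi\rangle$. So it commutes with $\pi$, and $\pi=\mathrm{id}\otimes\pi'$ for an idempotent $\pi'$ of the $(R^s,R)$-bimodule $N'$.

It follows that $X_w=e'N\otimes_{R^s}\pi'N'(1)$. Since $R\cong R^s\oplus R^s(-2)$ as an $R^s$-bimodule,
$$X_{z_1}\otimes_RB_{z_0^{-1}w}\cong e'N\otimes_{R^s}R\otimes_{R^s}\pi'N'(2)\cong X_w(1)\oplus X_w(-1).$$
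Taking characters proves the formula. ∎

## References

- [BZ] A. Berenstein, A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997).
- [E1] B. Elias, *Thicker Soergel calculus in type A*, Proc. London Math. Soc. 112 (2016).
- [E2] B. Elias, *The two-color Soergel calculus*, Compositio Math. 152 (2016).
- [EL] B. Elias, N. Libedinsky, *Indecomposable Soergel bimodules for universal Coxeter groups*, Trans. Amer. Math. Soc. 369 (2017).
- [ERT] B. Elias, L. Rogel, D. Tubbenhauer, *Idempotents, traces, and dimensions in Hecke categories*, arXiv:2507.10061.
- [EW1] B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).
- [EW2] B. Elias, G. Williamson, *Localized calculus for the Hecke category*, arXiv:2011.05432.
- [J] G. Jiménez, *On the Forking Path Conjecture*, arXiv:2307.05835.
- [L1] N. Libedinsky, *Sur la catégorie des bimodules de Soergel*, J. Algebra 320 (2008).
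- [L2] N. Libedinsky, *New bases of some Hecke algebras via Soergel bimodules*, Adv. Math. 228 (2011); arXiv:0907.0031.
- [L3] N. Libedinsky, *Gentle introduction to Soergel bimodules I: The basics*, arXiv:1702.00039.
- [LP] N. Libedinsky, L. Patimo, *On the affine Hecke category for $SL_3$*, arXiv:2005.02647.
- [S] W. Soergel, *Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007).
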